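\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\Large
Chern numbers of simply connected surfaces in characteristic $p$: \\
beyond the Bogomolov--Miyaoka--Yau line
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent
Urz\'ua \cite{urz} showed that, over any algebraically closed field of characteristic $p>0$, the slopes $c_1^2/c_2$ of simply connected minimal surfaces of general type are dense in $[2,\infty)$. This does not tell us which pairs $(c_1^2,c_2)$ occur. We prove that in the entire range $C(\log c_1^2)^4 \le c_2 \le c_1^2$, where $C$ depends only on $p$, the only restriction is Noether's congruence $c_1^2+c_2 \equiv 0 \pmod{12}$. This solves the geography problem for simply connected surfaces beyond the Bogomolov--Miyaoka--Yau line, outside a strip of polylogarithmic width. Our surfaces are unirational, and $p=2$ is allowed.

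\section{Introduction and summary of results}
Fix an algebraically closed field $k$ of characteristic $p>0$. The Chern numbers of a smooth projective surface $X$ over $k$ are $c_1^2=K_X^2$ and the \'etale Euler characteristic $c_2$. By Noether's formula their sum is $12\chi(\mathcal{O}_X)$. We call $X$ simply connected if its \'etale fundamental group is trivial, and we call it a Zariski surface if its function field has a purely inseparable extension of degree $p$ which is rational. The geography problem asks which pairs of integers are the Chern numbers of a minimal surface of general type; see \cite{per} and \cite[Question 1.1]{gu}. We are interested in the simply connected case, where the first Betti number vanishes and therefore $c_2 \ge 3$. \\

Over the complex numbers one has the Bogomolov--Miyaoka--Yau inequality $c_1^2 \le 3c_2$. Persson \cite{per} realized most of the possible pairs with $c_1^2 \le 2c_2$ by simply connected surfaces, and Roulleau and Urz\'ua \cite{ru} proved that the slopes of such surfaces are dense in $[2,3]$. In characteristic $p$ the inequality fails \cite{szp, eas}, although Gu, Sun and Zhou \cite{gsz} established the weaker bound $c_1^2 \le 32\chi(\mathcal{O}_X)$. Simply connected counterexamples were found by Urz\'ua \cite{urz}, who obtained a set of slopes which is dense in $[2,\infty)$, even with $H^1(X,\mathcal{O}_X)=0$. His method controls the Chern numbers asymptotically, and we know of no earlier result which prescribes them exactly throughout a sector beyond the line $c_1^2=3c_2$. \\

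Our main result, Theorem \ref{main} in Section \ref{secvalues}, says that every pair of positive integers $(n_1,n_2)$ with
$$n_1+n_2 \equiv 0 \pmod{12} \qquad \text{and} \qquad C(\log n_1)^4 \le n_2 \le n_1$$
is equal to $(c_1^2,c_2)$ for a simply connected minimal Zariski surface of general type. In particular, every rational number $r \ge 1$ is the slope of infinitely many such surfaces. \\

The surfaces are constructed in Section \ref{secchern}, as resolutions of $z^p=f(x)+g(y)$. They are birational to quotients of $\PP^1\times\PP^1$ by a sum of two vector fields. Such quotients were studied by Liedtke \cite{lie}, mainly for $p=2$ and with zeros and poles of small order. We use zeros and poles of very large order instead. It turns out that $c_1^2$ depends linearly on these orders, up to terms governed by continued fractions, whereas $c_2$ sees only continued fractions and greatest common divisors. In Section \ref{secexchange} we find ways of exchanging a few of the orders which move $(c_1^2,c_2)$ by the smallest possible steps. In Section \ref{secvalues} we first approximate a given pair and then remove the error with these exchanges. \\

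All implied constants may depend on $p$, but on nothing else. For an integer $q$ prime to $p$ we write $s(q,p)$ for the classical Dedekind sum. If $0<q<p$ and $p/q=[m_1,\ldots,m_l]$ is the Hirzebruch--Jung continued fraction, with all $m_i \ge 2$, then we put $\len(q):=l$, and we extend $\len$ periodically modulo $p$. With $0<q'<p$ the inverse of $q$ modulo $p$, we have the well-known formula \cite{hz}
\begin{equation} \label{hj}
12s(q,p)=\frac{q+q'}{p}+\sum_{i=1}^{l}(m_i-3).
\end{equation}
We use the theory of toric surfaces as in \cite[Chapter 2]{ful}, which is valid in every characteristic. Finally, $\gamma:=\frac{p^2-1}{2p}$.

\section[Chern numbers]{Chern numbers of $z^p=f(x)+g(y)$} \label{secchern}
In this section we turn the geography problem into an additive problem about integers. We begin by defining the local contributions to the Chern numbers. \\

Let $a$ and $b$ be integers of the same sign, both prime to $p$. Put
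$$d:=\gcd(a,b), \qquad a':=|a|/d, \qquad b':=|b|/d, \qquad w_0:=(pb',pa').$$
The ray through $w_0$ cuts the quadrant $\{(\alpha,\beta):\alpha,\beta \ge 0\}$ into two cones. We equip the cone on which $a\alpha \le b\beta$ with the lattice $p\Z\times\Z$, and the other one with $\Z\times p\Z$. The vector $w_0$ is primitive in both lattices. Take the minimal regular subdivision of each cone, whose rays pass through the lattice points on the compact edges of the convex hull of its non-zero lattice points. This gives primitive vectors
$$w_{-r},\ldots,w_0,\ldots,w_{r'}, \qquad w_h=(\alpha_h,\beta_h),$$
running from the $\alpha$-axis to the $\beta$-axis. Consecutive vectors have determinant $p$, so $w_{h-1}+w_{h+1}=\nu_hw_h$ for $-r<h<r'$. For $h \ne 0$ the number $\nu_h$ is an integer with $\nu_h \ge 2$, and this property characterizes the minimal subdivision among the regular ones. The number $\nu_0$ is rational, and $0<\nu_0 \le 2$ because $\alpha_{\pm1} \le \alpha_0$. With $0<q<p$ determined by $qab' \equiv -1 \pmod p$, we define
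\begin{align*}
e(a,b)&:=r+r'-1+d\len(q),\\
\kappa(a,b)&:=-\frac{\alpha_{-r+1}}{\alpha_{-r}}-\frac{\beta_{r'-1}}{\beta_{r'}}+\sum_{-r<h<r'}(2-\nu_h)-d\big(\len(q)+12s(q,p)\big).
\end{align*}

A triple $(b_1,b_2,b_3)$ of integers congruent to $\pm1$ modulo $p$ is a \emph{base} if $b_2,b_3 \le -4$ and $b_1+b_2+b_3=1$. Given a base, an integer $a \equiv \pm1 \pmod p$ is \emph{admissible} if $a=-1$, or if $a \le b_1$, $|a| \ge 4$ and
$$p<\gcd(a,b_j) \le |b_j|/3 \qquad \text{whenever } ab_j>0.$$
For admissible $a$ we put
$$K(a):=\gamma(2b_1-1+|a|)+\sum_{j:\,ab_j>0}\kappa(a,b_j), \qquad e(a):=\sum_{j:\,ab_j>0}e(a,b_j).$$

\begin{theorem} \label{construction}
Fix a base, and let $a_1,\ldots,a_m$ be admissible integers, not necessarily distinct, with $\sum(a_i-1)=-2$. Assume that at least three of them are positive and at least three are negative. Then there is a simply connected Zariski surface $X$ with $K_X$ nef and
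$$c_1^2(X)=8-2\gamma(2b_1-1)+\sum_{i=1}^mK(a_i), \qquad c_2(X)=4+\sum_{i=1}^me(a_i).$$
\end{theorem}

Two lemmas precede the proof. The first provides $f$ and $g$.

\begin{lemma} \label{exact}
If $a_1,\ldots,a_m$ are congruent to $\pm1$ modulo $p$ and $\sum(a_i-1)=-2$, then there are distinct points $P_i\in\PP^1$ and an $f\in k(x)$ with $\dv(\dd f)=\sum(a_i-1)P_i$.
\end{lemma}

\begin{proof}
We may assume that $a_i \equiv -1$ for $i \le N$ and $a_i \equiv 1$ for $i>N$, where $N \equiv 1 \pmod p$. Indeed, for odd $p$ this follows from $\sum(a_i-1)=-2$, and for $p=2$ we take $N=1$. Let $P_1,\ldots,P_N$ be the $N$-th roots of unity, and choose the other points arbitrarily. For $f_0:=1/(x^N-1)$ we have
$$\dv(\dd f_0)=(N-1)\big([0]+[\infty]\big)-2(P_1+\ldots+P_N).$$
Hence $\sum(a_i-1)P_i-\dv(\dd f_0)$ is $p$ times a divisor of degree zero, say $p\dv(f_1)$. Now take $f:=f_0f_1^p$.
\end{proof}

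Choose $f$ as in Lemma \ref{exact}, and in the same way choose $g\in k(y)$ with $\dv(\dd g)=\sum(b_j-1)Q_j$. Let $Y$ be obtained from $\PP^1\times\PP^1$ by a weighted blow-up at each point $(P_i,Q_j)$ with $a_ib_j>0$. Here the local parameters of the two factors get the weights $b'$ and $a'$ belonging to the pair $(a_i,b_j)$. Let $Z$ be the normalization of $Y$ in the field $k(x,y,z)$ with $z^p=f+g$, and let $X$ be the minimal resolution of $Z$. We write $\cF_i$ and $\cG_j$ for the pull-backs to $X$ of the lines $x=P_i$ and $y=Q_j$, and $F_i$ and $G_j$ for the components which dominate these lines. We also put $A:=\sum a_i\cF_i$ and $B:=\sum b_j\cG_j$, and
\begin{equation} \label{defW}
W:=\max(A,B)+\frac1p\min(A,B)=\frac{p+1}{2p}(A+B)+\frac{p-1}{2p}|A-B|,
\end{equation}
where maximum, minimum and absolute value are taken coefficient by coefficient.

\begin{lemma} \label{local}
The support of $\sum\cF_i+\sum\cG_j$ is a simple normal crossings divisor with rational components, and it has the following form.
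\begin{enumerate}
\item If $a_ib_j<0$, then $F_i$ and $G_j$ meet in one point.
\item If $a_ib_j>0$, then, in the notation belonging to $(a_i,b_j)$, they are joined by a chain $F_i=C_{-r},\ldots,C_{r'}=G_j$. The multiplicities of $C_h$ in $\cF_i$ and $\cG_j$ are $(\alpha_h,\beta_h)$, and $C_h^2=-\nu_h$ for $h \ne -r,0,r'$.
\item In the latter case there are moreover $d$ side chains, with self-intersections $-m_1,\ldots,-m_l$, where $p/q=[m_1,\ldots,m_l]$. Each is attached to $C_0$ by its first component. The multiplicities of their components are positive integral multiples of $(b',a')$, and those of the first component are $(qb',qa')$.
\end{enumerate}
Let $D'$ be the sum of the curves in the side chains, and $D$ the sum of all the other curves above. Then
\begin{equation} \label{canonical}
K_X\sim W+\Gamma-D-D',
\end{equation}
where $\Gamma$ is an effective $\Q$-divisor supported on $D'$. It has coefficient $q'/p$ and degree $-1$ on the last component of each side chain, and degree $0$ on the other components of $D'$.
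\end{lemma}

\begin{proof}
We work in completed local rings, and compute the divisor of the non-zero rational form $\eta:=\dd z\wedge\dd f$. At a point of $\PP^1\times\PP^1$, let $a-1$ and $b-1$ be the orders of $\dd f$ and $\dd g$. Since $a$ and $b$ are prime to $p$, there are formal parameters $u$ and $v$ on the two factors such that $f-u^a$ and $g-v^b$ are $p$-th powers of Laurent series. Subtracting their $p$-th roots from $z$ gives
$$z_0^p=u^a+v^b, \qquad \eta=\dd z_0\wedge\dd(u^a)=-\dd z_0\wedge\dd(v^b),$$
where we used that $\dd u$ and $\dd v$ are proportional on $X$. \\

If $a>0$ and $b=1$, then $Z$ is smooth with coordinates $u$ and $z_0$, and $\eta$ has no zero or pole if also $a=1$. If $a<0<b$, then $u^a+v^b=u_1^a$ with $u_1/u$ a unit, and $Z$ is smooth with coordinates $u_1^{1/p}$ and $v$. By symmetry, only the points on the exceptional curves $E$ of $Y$ remain. \\

Consider the torus-fixed point of $E$ belonging to the cone $a\alpha \le b\beta$. The monomial $v^bu^{-a}$ vanishes there, so replacing $u$ by $u_1:=u(1+v^bu^{-a})^{1/a}$ defines an automorphism of the completed toric ring. We get $z_0^p=u_1^a$. Thus $Z$ is formally the toric surface with the same cone and with characters generated by $u_1^{1/p}$ and $v$, so its lattice is $p\Z\times\Z$. Moreover,
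$$\eta=-ab\,z_0v^b\;\dd\log u_1^{1/p}\wedge\dd\log v$$
has order $\frac{a\alpha_h}{p}+b\beta_h-1$ along the curve belonging to $w_h$. The other fixed point is symmetric. This proves the second assertion, and \eqref{canonical} along $D$. \\

At the other points of $E$ the surface $Y$ is smooth, and $E$ has a formal equation $\xi$ with $u^a=\xi^{ab'}$. The function $\zeta:=1+v^bu^{-a}$ has exactly $d$ zeros on $E$, and they are simple because $p\nmid d$. We have $z_0^p=\xi^{ab'}\zeta$. Where $\zeta$ is a unit it can be absorbed into $\xi$, so that $Z$ is smooth. At a zero of $\zeta$, the surface $Z$ is formally toric with characters generated by $z_0$ and $\xi$. In terms of the orders $(i,j)$ of $\xi$ and $\zeta$, its cone is the first quadrant, and its lattice is given by $ab'i+j \equiv 0 \pmod p$. The minimal subdivision therefore runs through $(p,0),(q,1),\ldots,(1,q'),(0,p)$, which gives the third assertion. Up to a constant, $\eta=z_0\xi^{ab'}\dd\log z_0\wedge\dd\log\xi$, and this has order
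$$\Big(1+\frac1p\Big)ab'i+\frac jp-1$$
along the curve belonging to $(i,j)$. The first term is the coefficient of $W$. We let $j/p$ be the coefficient of $\Gamma$, and the stated degrees follow because $\dv(\zeta)$ has degree zero on the side chain. \\

Finally, all the curves in question are smooth by these local descriptions. The curves $F_i$, $G_j$ and $C_0$ are rational, as they admit radicial maps onto $\PP^1$.
\end{proof}

For example, if $p=2$, then $(a,b)=(3,3)$ gives a $D_4$ configuration, and $(a,b)=(-3,-3)$ gives a central curve meeting five $(-2)$-curves. Both appear in \cite[Section 2]{lie}.

\begin{proof}[Proof of Theorem \ref{construction}]
The field $k(x^{1/p},y^{1/p})$ is purely inseparable of degree $p$ over $k(X)$, so $X$ is a Zariski surface. A connected \'etale cover of $X$ remains connected after pulling it back to a smooth projective model of this rational field which dominates $X$. Rational surfaces are simply connected, so the cover is trivial. The normalization of $\PP^1\times\PP^1$ in $k(X)$ is radicial over $\PP^1\times\PP^1$, and so has Euler characteristic $4$. Replacing a point by a tree of $e(a_i,b_j)$ smooth rational curves adds $e(a_i,b_j)$ to this, which gives the formula for $c_2$. \\

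Next we compute $K_X^2$. If $\cF$ and $\cG$ are the classes of the $\cF_i$ and the $\cG_j$, then $\cF\cdot\cG=p$, $A\sim(m-2)\cF$ and $B\sim\cG$. The positive and negative parts of $A-B$ have disjoint supports. To see this, note that $A-B$ has the same sign on $F_i$ and $G_j$ if $a_ib_j<0$, while along a chain it changes sign only at $C_0$, and it vanishes on $C_0$ and on the side chains. Therefore $|A-B|^2=(A-B)^2=-2p(m-2)$. We also have $|A-B|\cdot\cF=p\sum|b_j|=p(2b_1-1)$ and $|A-B|\cdot\cG=p\sum|a_i|$. So \eqref{defW} gives
$$W^2=2(m-2)+\gamma\Big((m-2)(2b_1-1)+\sum|a_i|\Big).$$

Near the side chains $W$ is a multiple of $A$, so $W$ is orthogonal to $\Delta:=\Gamma-D'$. Hence $(K_X+D)^2=W^2+\Delta^2$ by \eqref{canonical}. The dual graph of $D$ is a subdivision of the complete bipartite graph on $m$ and $3$ vertices, so it has $2m-3$ more edges than vertices. By adjunction,
$$(K_X+D)\cdot D=2(2m-3) \qquad \text{and} \qquad D^2=2(2m-3)+\sum_{C\subset D}(C^2+2).$$
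Combining these equalities, we find
\begin{align*}
K_X^2=8&+\gamma\Big((m-2)(2b_1-1)+\sum|a_i|\Big)\\
&+\sum F_i^2+\sum G_j^2+{\sum}'(C^2+2)+\Delta^2,
\end{align*}
where ${\sum}'$ runs over the components of $D$ other than the $F_i$ and $G_j$. \\

From $\cF_i\cdot F_i=\cG_j\cdot G_j=0$ we see that each chain contributes $-\alpha_{-r+1}/\alpha_{-r}$ to $F_i^2$ and $-\beta_{r'-1}/\beta_{r'}$ to $G_j^2$. From $\cF_i\cdot C_0=0$ we get
\begin{equation} \label{central}
C_0^2=-\nu_0-\frac{dq}{p}.
\end{equation}
Each side chain contributes $-q'/p-\sum(m_i-2)$ to $\Delta^2$. Together with its share $-q/p$ of \eqref{central}, this equals $-\len(q)-12s(q,p)$ by \eqref{hj}. The second line of our expression for $K_X^2$ is therefore the sum of all the $\kappa(a_i,b_j)$, as required. \\

It remains to prove that $K_X$ is nef. We first show that every component of $D+D'$ has self-intersection at most $-2$. Only $C_0$, $F_i$ and $G_j$ need to be checked. If $d>p$, then $C_0^2<-1$ by \eqref{central}. Otherwise $a_i=-1$, in which case $\alpha_1=\alpha_0-1$ and $\alpha_{-1} \ge p$, so that $\nu_0>1$ and again $C_0^2<-1$. The contributions of a chain to $F_i^2$ and $G_j^2$ are negative integers. Every $G_j$, and every $F_i$ with $a_i<0$, lies in at least two chains. And if $a_i>0$, then $\beta_{-r+1}=p$, so $-F_i^2=\alpha_{-r+1} \ge pb_1/a_i \ge 2$. \\

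Thus $K_X$ has non-negative degree on all components of $D+D'$, and it suffices to show that it is $\Q$-linearly equivalent to an effective divisor supported on them. By \eqref{defW},
$$W\sim_{\Q}\frac{p+1}{2p}\Big(\frac{m-2}{m}\sum\cF_i+\frac13\sum\cG_j\Big)+\frac{p-1}{2p}|A-B|,$$
and by \eqref{canonical} we only need each component of $D+D'$ to have coefficient at least $1$ on the right. As $m \ge 6$, the first term gives at least $\frac{p+1}{6p}(2\alpha+\beta)$ to a component with multiplicities $(\alpha,\beta)$. This is at least $1$ as soon as $2\alpha+\beta \ge \min(p+2,6)$. That inequality holds for the inner curves of a chain, where $\alpha$ and $\beta$ are positive and one is divisible by $p$. It holds on the side chains, where $\alpha \ge b' \ge 3$, and on $F_i$ with $a_i<0$, where $\alpha=p$. On the remaining curves $F_i$ and $G_j$ the coefficient of $|A-B|$ is at least $4$, so the second term suffices.
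\end{proof}

\section[Small changes]{Small changes in $\kappa(a,b)$ and $e(a,b)$} \label{secexchange}
We now keep $b$ fixed and look for values of $a$ whose contributions can be compared exactly. Let $Q$ be the $(p-1)$-th power of the product of all positive integers up to $5p$ that are prime to $p$, and put $T:=Q^4$. Let $b_0$ be a power of $p+1$ and put $b:=Tb_0^2$. Then $Q$, $T$, $b_0$ and $b$ are all congruent to $1$ modulo $p$. For $\rho\in\F_p^*$, let $\cD(\rho)$ be the set of divisors $d \equiv \rho \pmod p$ of $T$ for which both $d$ and $T/d$ exceed $3p$. \\

For each $\rho\in\F_p^*$ choose a positive integer $c_\rho \equiv 1-\rho \pmod p$ which is coprime to $b_0$. For $\epsilon=\pm1$ define
$$\cA_{\rho,\epsilon}:=\{Tb_0c_\rho+\epsilon d:d\in\cD(\epsilon\rho)\}.$$
If $a=Tb_0c_\rho+\epsilon d$ is in this set and $t:=T/d$, then $a \equiv 1 \pmod p$ and
\begin{equation} \label{fold}
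\gcd(a,b)=d, \qquad a'=tb_0c_\rho+\epsilon, \qquad b'=tb_0^2, \qquad q \equiv -\epsilon\rho \pmod p.
\end{equation}
Fractions $a'/b'$ of this shape are familiar from the folding lemma for continued fractions \cite{ps}. An \emph{exchange} replaces an element of some $\cA_{\rho,\epsilon}$ by another element of the same set. Its \emph{effect} is the resulting change in the vector
$$V(a):=\big(a,\;\kappa(a,b)+e(a,b),\;e(a,b)\big).$$

\begin{theorem} \label{exchange}
The effect of every exchange is $O(1)$. Each of the vectors $(0,\pm12,0)$ and $(0,0,\pm1)$ is the total effect of $O(1)$ exchanges, and the same holds for some vector with first coordinate $p$ and for its negative.
\end{theorem}

The proof rests on three lemmas. The first shows that $V(a)$ is an affine function of $d$ and $T/d$. Put $N_1:=p^2$ and $N_\rho:=1$ for $\rho \ne 1$, and define
\begin{align*}
U_{\rho,\epsilon}&:=\big(\epsilon p,\;12\epsilon p\,s(\rho,p),\;p\len(-\epsilon\rho)\big),\\
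S_{\rho,1}&:=(0,\;1-N_\rho,\;1), \qquad S_{\rho,-1}:=(0,\;N_\rho-1,\;N_\rho).
\end{align*}

\begin{lemma} \label{affine}
The vector $V(a)-\frac dpU_{\rho,\epsilon}-\frac tpS_{\rho,\epsilon}$ is the same for all $a\in\cA_{\rho,\epsilon}$.
\end{lemma}

\begin{proof}
By \eqref{fold}, the vector $U_{\rho,\epsilon}$ accounts for the first coordinate, and for the terms in $\kappa$ and $e$ with a factor $d$. The remaining terms depend only on
$$w_0=p\big(tb_0\mathbf{u}+(0,\epsilon)\big), \qquad \text{where } \mathbf{u}:=(b_0,c_\rho),$$
and they make sense for every integer $t>3p$ prime to $p$. All relevant values of $t$ are congruent modulo $p$, so it is enough to study the step from $t$ to $t+p$. This step applies to $w_0$ the linear map $\tau(w):=w+\epsilon p\det(\mathbf{u},w)\mathbf{u}$, which preserves both lattices. \\

Fix one of the two cones, and let $w_*$ be its generator on a coordinate axis. The primitive vector of its lattice in the direction of $\mathbf{u}$ is $p\mathbf{u}$, unless the lattice is $\Z\times p\Z$ and $\rho=1$, when it is $\mathbf{u}$. Choose lattice coordinates $(j,h)$ in which this primitive vector is $(1,0)$ and $w_0$ has $h>0$. Then $\tau(j,h)=(j+Nh,h)$, where $N=N_\rho$ for the cone along the $\alpha$-axis, and $N=1$ for the cone along the $\beta$-axis. Write $\omega(j,h):=j/h$, and normalize the coordinates so that $-1<\omega(w_*) \le 0$. As a function of a real variable $t$, the number $\omega(w_0)$ is affine with slope $N/p$. It equals $\omega(w_*)$ for $t=0$ or for $t=-\epsilon/(b_0c_\rho)$, depending on the axis. Hence $\omega(w_0)>2$ for $t \ge 3p+1$. \\

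Suppose that the cone does not contain $\mathbf{u}$, so that $w_*$ has $h>0$. Then $(0,1),(1,1),\ldots,(\lfloor\omega(w_0)\rfloor,1)$ are consecutive vectors of the minimal subdivision. When $w_0$ is replaced by $\tau(w_0)$, this segment gets $N$ more points, the part before it is unchanged, and the part after it is moved by $\tau$. So we gain $N$ vectors with $\nu=2$, and the other numbers $\nu$ in the interior of the cone stay the same. \\

Now suppose that the cone does contain $\mathbf{u}$. Join the minimal subdivisions of the two parts on either side of $(1,0)$. The neighbours of $(1,0)$ are $(\lceil-\omega(w_*)\rceil,-1)$ and $(\lceil\omega(w_0)\rceil,1)$, so its number $\nu$ is at least $3$, and the joined subdivision is minimal. When $w_0$ is replaced by $\tau(w_0)$, one part is unchanged and the other is moved by $\tau$. So the number $\nu$ of $(1,0)$ increases by $N$, and nothing else changes in the interior. \\

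In both cases the neighbour of $w_*$ is unchanged and the neighbour of $w_0$ is moved by $\tau$. The first two terms of $\kappa$ and the number $\nu_0$ are therefore unchanged. Finally, $\mathbf{u}$ lies in the cone along the $\alpha$-axis precisely when $\epsilon=1$. So $(\kappa,e)$ changes by $(-N_\rho,1)$ if $\epsilon=1$, and by $(-1,N_\rho)$ if $\epsilon=-1$.
\end{proof}

\begin{lemma} \label{divisors}
Let $\Lambda\subseteq\Z^2$ be generated by the vectors $\frac1p\big(d_1-d_2,\frac{T}{d_1}-\frac{T}{d_2}\big)$ with $d_1,d_2\in\cD(\rho)$. Then $\Lambda\otimes\Z_{(\ell)}=\Z_{(\ell)}^2$ for every prime $\ell \ne p$. Moreover, $\Lambda\otimes\Z_{(p)}$ contains $(0,2p)$, and a vector $(1,\mu_\rho)$ with $\mu_\rho \equiv -\rho^{-2} \pmod p$.
\end{lemma}

\begin{proof}
Represent $\rho$ by an integer between $0$ and $p$, and put $h_i:=\rho+ip$. The numbers $Qh_0$, $Qh_1$ and $Qh_2$ lie in $\cD(\rho)$. Their first and second differences show that $\Lambda$ contains
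$$\Big(Q,\;-\frac{Q^3}{h_0h_1}\Big) \qquad \text{and} \qquad \Big(0,\;\frac{2pQ^3}{h_0h_1h_2}\Big).$$
This proves the claim at $p$. Since $pQ$ is even, it also proves the claim at all $\ell\nmid pQ$. \\

Now let $\ell$ divide $Q$. For $d=Qh_0$, both $d$ and $T/d$ are divisible by $\ell$. One of $h_3$ and $h_4$ is prime to $\ell$, which gives a $d\in\cD(\rho)$ with $\ell\nmid d$ and $\ell\mid T/d$. Applying this to $\rho^{-1}$ and passing to the complementary divisor gives a $d\in\cD(\rho)$ with $\ell\mid d$ and $\ell\nmid T/d$. So $\Lambda$ maps onto $\F_\ell^2$.
\end{proof}

\begin{lemma} \label{dedekind}
The greatest common divisor of $p^2-1$ and all the integers $12p\big(s(\rho,p)-s(\rho',p)\big)$, with $\rho,\rho'\in\F_p^*$, divides $12$.
\end{lemma}

\begin{proof}
Call this divisor $n$. We may assume that $p$ is odd. Dedekind's congruence $12p\,s(\rho,p) \equiv p+1-2\big(\frac\rho p\big) \pmod 8$, see \cite{rg}, shows that $8\nmid n$. Taking $\rho'=-\rho$, we see that $n$ divides every $24p\,s(\rho,p)$. For $\rho=1$ this number is $2(p-1)(p-2)$, so that $n$ divides $6(p-1)$. \\

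Let $h$ be the odd part of $p-1$, and choose $\rho$ with $2\rho \equiv h \pmod p$. Since $p \equiv 1 \pmod h$, Rademacher's three-term relation \cite{rg} for the numbers $p$, $h$ and $2$ reads
$$s(\rho,p)+s(2,h)=\frac{p^2+h^2+4}{24ph}-\frac14.$$
With $s(2,h)=\frac{(h-1)(h-5)}{24h}$ this becomes $24p\,s(\rho,p)=\frac{p-1}{h}(p-4-h^2)$. The odd part $n'$ of $n$ therefore divides both $3h$ and $p-4-h^2$. The latter is congruent to $-3$ modulo $h$, so $\gcd(n',h)$ divides $3$. If $3\nmid h$, it follows that $n'\mid3$. If $3\mid h$, then $3\nmid p+1$, so $n'\mid\gcd(3h,p^2-1)=h$ and again $n'\mid3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
By Lemma \ref{affine}, the effects form a finite symmetric set which depends only on $p$. Let $G\subseteq p\Z\times\Z^2$ be the group they generate, and put $G_\ell:=G\otimes\Z_{(\ell)}$. Lemmas \ref{affine} and \ref{divisors} show that $G_\ell$ contains all $U_{\rho,\epsilon}$ and $S_{\rho,\epsilon}$ if $\ell \ne p$, while $G_p$ contains
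$$2pS_{\rho,\epsilon} \qquad \text{and} \qquad U'_{\rho,\epsilon}:=U_{\rho,\epsilon}+\mu_{\epsilon\rho}S_{\rho,\epsilon}.$$
In particular, the first coordinates of $G$ fill $p\Z$. It remains to show that $(0,0,1)$ and $(0,12,0)$ lie in every $G_\ell$. \\

Let $\ell \ne p$. As $\len(1)+\len(-1)=p$, we have $U_{1,1}+U_{1,-1}=(0,0,p^2)$, so $(0,0,1)\in G_\ell$. Lemma \ref{dedekind}, applied to $S_{1,1}$ and the differences $U_{\rho,1}-U_{\rho',1}$, then gives $(0,12,0)\in G_\ell$. \\

If $\ell=p=2$, then $U'_{1,1}+U'_{1,-1}=(0,0,4+5\mu_1)$ with $\mu_1$ a unit, and $4S_{1,1}=(0,-12,4)$. This suffices. If $\ell=p$ is odd, then
$$U'_{-1,1}+U'_{-1,-1}=(0,\;0,\;p^2+\mu_{-1}+\mu_1),$$
and the last coordinate is congruent to $-2$ modulo $p$. So $(0,0,1)\in G_p$. For $p=3$ we conclude with $6S_{1,1}=(0,-48,6)$. For $p \ge 5$, the vector $U'_{2,1}-U'_{-1,1}$ has first coordinate $0$ and second coordinate
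$$12p\big(s(2,p)+s(1,p)\big)=\tfrac32(p-1)(p-3),$$
which is a unit in $\Z_{(p)}$.
\end{proof}

\section[Values]{Values of $(c_1^2,c_2)$} \label{secvalues}
We can now state and prove the result announced in the introduction.

\begin{theorem} \label{main}
For every prime $p$ there is a constant $C$ with the following property. If $k$ is algebraically closed of characteristic $p$, and $n_1$ and $n_2$ are positive integers with $12\mid n_1+n_2$ and $C(\log n_1)^4 \le n_2 \le n_1$, then there is a simply connected minimal Zariski surface of general type over $k$ with $c_1^2=n_1$ and $c_2=n_2$.
\end{theorem}

For this we need many admissible integers $a$ with small $e(a)$. As in Urz\'ua's random covers \cite{urz}, these come from the fact that most fractions have short continued fractions. For $M \ge 1$, call a rational number $\xi$ \emph{$M$-good} if $j|j\xi-h| \ge 1/M$ for all integers $j \ge 1$ and $h$ with $j\xi \ne h$.

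\begin{lemma} \label{cost}
Let $a$ and $b$ be prime to $p$, with $|b| \ge 2$ and $\frac1{10} \le \frac ab \le 10$. If $\frac ab$ is $M$-good, then $e(a,b)+|\kappa(a,b)|\ll\gcd(a,b)+M\log|b|$.
\end{lemma}

\begin{proof}
Rescale either lattice to $\Z^2$. The slope of $w_0$ then becomes $\frac{pa}{b}$ or $\frac{a}{pb}$, and both numbers are $pM$-good. Their continued fractions therefore have $O(\log|b|)$ partial quotients, each of size $O(M)$. So we reach $w_0$ from the two axes by inserting $O(M\log|b|)$ mediants. Each insertion increases the sum of the numbers $\nu$ by at most $3$, and passing to the minimal subdivision only decreases them. Hence $\sum\nu_h\ll M\log|b|$, which also bounds $r+r'$. The first two terms of $\kappa$ are $O(1)$, as the slope of $w_0$ is bounded away from $0$ and $\infty$. The terms with a factor $d$ are $O(d)$.
\end{proof}

\begin{lemma} \label{count}
For $n \ge 2$, the number of residues $a \pmod n$ for which $\frac an$ is not $M$-good is $O\big(\frac{n\log n}{M}\big)$.
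\end{lemma}

\begin{proof}
For such an $a$ there is a $j<n$ for which $ja$ is congruent modulo $n$ to a non-zero integer of absolute value less than $\frac{n}{jM}$. This integer is a multiple of $\gcd(j,n)$, and each such multiple arises from $\gcd(j,n)$ residues $a$. So each $j$ accounts for at most $\frac{2n}{jM}$ residues, and we sum over $j$.
\end{proof}

From now on $b_1=b=Tb_0^2$, as in Section \ref{secexchange}. We call an admissible integer $a$ \emph{cheap} if $|a| \le b$ and
$$K(a)=\gamma(2b+|a|)+O(\log^2b), \qquad e(a)=O(\log^2b),$$
with implied constants which are fixed by the proof of the next lemma.

\begin{lemma} \label{supply}
There is a constant $c>0$ such that, for every large enough $b_0$, the base $(b,b_2,b_3)$ and the integers $c_\rho$ can be chosen with the following five properties.
\begin{enumerate}
\item All elements of the sets $\cA_{\rho,\epsilon}$ are cheap.
\item There is a cheap $a_* \equiv -1 \pmod p$. There are also cheap $a_+>0$ and $a_-<0$, both congruent to $1$ modulo $p$, with $0.37b \le |a_\pm| \le 0.38b$.
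\item For either sign and every real $H\in[0.7b,0.8b]$, there are two cheap integers of that sign, congruent to $1$ modulo $p$, whose absolute values add up to $H+O(1)$.
\item For every power $d \le cb$ of $p+1$ there is an admissible $a \equiv 1 \pmod p$ with $0<a \le b$, $K(a)=O(b)$ and $d \le e(a)\ll d+\log^2b$.
\item $K(-1)=\big(p-\frac2p\big)b+O(1)$ and $e(-1)=pb+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=(p+1)(2p+1)$, which divides $T$. For a large constant $M$, call a residue $a \pmod n$ \emph{bad} if $\gcd(a,n)>M$, or if $\frac an$ is not $(M\log n)$-good. By Lemma \ref{count}, the proportion of bad residues is at most
$$O\Big(\frac1M\Big)+\sigma(n), \qquad \text{where } \sigma(n):=\sum_{h\mid n,\;h>M}\frac1h.$$
All prime factors of $b$ divide $T$, so $\sigma(n)\to0$ as $M\to\infty$, uniformly in $b$ and in its divisors $n$. By the Chinese remainder theorem there are $\gg b$ integers $b_2\in[-\frac b2,-\frac b3]$ with $b_2 \equiv 1 \pmod p$, such that $p+1$ divides $b_2$ and $2p+1$ divides $b_3:=1-b-b_2$. Each of them gives a base. Since $\sum_{n \le b}\sigma(n) \le b/M$, one of them has $\sigma(|b_2|)+\sigma(|b_3|)\ll1/M$. We can therefore fix $M$, and choose the base, so that the proportion of bad residues is at most $\frac{1}{1000p\delta}$ modulo $|b_2|$, modulo $|b_3|$, and modulo every divisor $n \ge 2$ of $b$. \\

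Consider the multiples $a$ of $\delta$ with a given sign, a given residue $\pm1$ modulo $p$, and $\frac b4 \le |a| \le \frac b2$. They form a progression with difference $p\delta$. At most $\frac{b}{1000p\delta}$ of them are bad modulo some $|b_j|$ with $ab_j>0$. The others satisfy $p<\gcd(a,b_j) \le M$ for these $j$, and are cheap by Lemma \ref{cost}. This proves the second property. For the third, change $H$ by $O(1)$ to put it in the appropriate class modulo $p\delta$. There are $\frac{0.13b}{p\delta}+O(1)$ candidates in $[0.31b,0.44b]$ for the first absolute value. For each of them the second lies in $[\frac b4,\frac b2]$, and at most $\frac{0.002b}{p\delta}$ of these pairs involve a bad residue. \\

For the fourth property, choose $c$ so small that $n:=b/d$ is a large multiple of $T$. Take a multiple $a_0 \equiv 1 \pmod p$ of $\delta$ in $[\frac n4,\frac n2]$ which is not bad modulo $n$. Then $a:=da_0$ satisfies $\delta d \le \gcd(a,b) \le Md \le b/3$, so it is admissible. We have $e(a) \ge \gcd(a,b) \ge d$, and Lemma \ref{cost} gives the upper bounds. \\

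For the first property, use Lemma \ref{count} to choose $c_\rho\in[\frac{b_0}{4},\frac{b_0}{2}]$ with $c_\rho \equiv 1-\rho \pmod p$ and $c_\rho \equiv 1 \pmod{p+1}$, such that $c_\rho/b_0$ is $M_0$-good for some $M_0\ll\log b$. Every $a\in\cA_{\rho,\epsilon}$ is then admissible with $\gcd(a,b) \le T$, and by Lemma \ref{cost} it suffices to show that $\frac ab$ is $\max(2M_0,T)$-good. Given $j \ge 1$ and $h$, put $n:=jc_\rho-hb_0$ and $j':=tb_0n+\epsilon j$. By \eqref{fold},
$$j\Big|\frac{ja}{b}-h\Big|=\frac{j|j'|}{tb_0^2},$$
and we may assume $j' \ne 0$. If $n=0$, then $|j'|=j \ge b_0$ and we are done. Otherwise, the congruences $jc_\rho \equiv n$ and $j'c_\rho \equiv \epsilon n \pmod{b_0}$ show that both $j$ and $|j'|$ are at least $\frac{b_0}{M_0|n|}$. One of them is also at least $\frac12tb_0|n|$, so $j|j'| \ge \frac{tb_0^2}{2M_0}$. \\

Finally, consider the pair $(-1,b_j)$ with $j\in\{2,3\}$. The cone along the $\beta$-axis is subdivided by the vectors $(i,p)$ with $0 \le i \le p|b_j|$, and all inner ones have $\nu=2$. The other cone has index $p$, so it contains $O(1)$ vectors, with bounded $\nu$, and $\alpha_{-r+1}/\alpha_{-r}=\lceil|b_j|/p\rceil$. Hence $e(-1,b_j)=p|b_j|+O(1)$ and $\kappa(-1,b_j)=-|b_j|/p+O(1)$. The fifth property now follows from $|b_2|+|b_3|=b-1$.
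\end{proof}

In the proof below we set aside a stock of exchangeable terms at the start, and use it at the end to adjust one sum while the others stay fixed. This device is used for partitions with prescribed sum of reciprocals by van Doorn \cite[Section 3]{vd}.

\begin{proof}[Proof of Theorem \ref{main}]
We will choose large constants $C_1$, $C_2$ and $C$, in this order. The implied constants do not depend on them, and by increasing $C$ we may assume that $n_1$ is large in terms of $C_1$ and $C_2$. Put $\lambda:=\log n_1$ and $R:=\lceil C_1\lambda^2\rceil$. Let $b_0$ be the largest power of $p+1$ for which $b=Tb_0^2 \le n_1/(C_2R)$. Then $n_1/b\asymp C_2R$, and Lemma \ref{supply} applies. \\

Write $v(a):=\big(a-1,K(a),e(a)\big)$. We will build a list of admissible integers, and we define its \emph{deficit} as
$$(x_0,x_1,x_2):=\big(-2,\;n_1-8+2\gamma(2b-1),\;n_2-4\big)-\sum_av(a),$$
where the sum runs over the list. By Theorem \ref{construction} it suffices to reach deficit zero with at least three terms of each sign. Indeed, the resulting surface has $K_X$ nef and $K_X^2=n_1>0$, so it is minimal of general type. \\

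The first two coordinates of $v(a_+)$ and $v(a_-)$ form a matrix with determinant $\asymp b^2$. So there is a linear form
$$\varphi(x_0,x_1,x_2)=x_2-\theta_0x_0-\theta_1x_1, \qquad \theta_0,\theta_1=O(\lambda^2/b),$$
which vanishes on both vectors. Our first aim is to make $\varphi$ small on the deficit. \\

Start with one copy of $a_*$, together with $R$ copies of every element of every $\cA_{\rho,\epsilon}$. These terms contribute $O(Rb)=O(n_1/C_2)$ to the first two coordinates. The value of $\varphi$ on the deficit is $n_2+O(C_2R\lambda^2)$, which is positive if $C$ is large enough. \\

Next, add copies of $-1$ in batches of $p$, for as long as $\varphi$ stays non-negative on the deficit. We have $\varphi(v(-1))=pb+O(\lambda^2)$ and $n_2 \le n_1$, so we add at most $(1+o(1))\frac{n_1}{pb}$ copies. They contribute $o(n_1)$ to the first coordinate, and at most $\big(1-\frac{2}{p^2}+o(1)\big)n_1$ to the second. Afterwards the value $H$ of $\varphi$ on the deficit lies in $[0,2p^2b]$. \\

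The integers from the fourth property in Lemma \ref{supply} satisfy $\varphi(v(a))=e(a)+O(\lambda^2)$. As long as $H$ exceeds a large constant times $\lambda^2$, we can take $d$ comparable to a small constant times $H$, and obtain such an $a$ with $H\ll\varphi(v(a)) \le H$. Adding it to the list reduces $H$ by a fixed proportion. After $O(\lambda)$ steps we have $H=O(\lambda^2)$, and these steps contribute $O(\lambda b)=o(n_1)$ to the first two coordinates. If $C_2$ is large enough, the deficit now satisfies
$$x_0=O(n_1/C_2), \qquad x_1 \ge n_1/p^2, \qquad \varphi(x_0,x_1,x_2)=O(\lambda^2).$$

We may therefore write the deficit as $t_+v(a_+)+t_-v(a_-)+\big(0,0,O(\lambda^2)\big)$ with real $t_\pm$. Since $a_+$ and $a_-$ have opposite signs, Cramer's rule gives $t_\pm\gg n_1/b$ for large $C_2$. In particular, $t_\pm\to\infty$ with $n_1$. Add $\lfloor t_\pm\rfloor$ copies of $a_\pm$, so that the deficit becomes $\big(O(b),O(b),O(\lambda^2)\big)$. Write its first two coordinates as $y_+(1,\gamma)+y_-(-1,\gamma)$, with $y_\pm=O(b)$, and choose a positive integer $J=O(1)$ with $|y_\pm| \le 0.04Jb$. For each sign, the third property lets us replace $J$ pairs of copies of $a_\pm$ by pairs of cheap integers of the same sign, whose absolute values add up to $2|a_\pm|+y_\pm/J+O(1)$. This leaves a deficit of
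$$\big(O(1),\;O(\lambda^2),\;O(\lambda^2)\big).$$

All terms in our list are congruent to $1$ modulo $p$, except possibly for $a_*$ and the batches of $p$ copies of $-1$. Hence $p$ divides $x_0$, and by Theorem \ref{exchange} we can make $x_0=0$ with $O(1)$ exchanges. At this point Theorem \ref{construction} applies to the list. Noether's formula for the resulting surface, together with $12\mid n_1+n_2$, shows that $12$ divides $x_1+x_2$. So, by Theorem \ref{exchange} again, there are $O(\lambda^2)$ exchanges with total effect $(0,x_1+x_2,x_2)$. If $C_1$ is large enough, then the $R$ copies we set aside allow us to carry out all of them. They preserve the number of terms and, taken together, also $\sum a$ and $\sum|a|$. So they increase $\sum K(a)$ by $x_1$ and $\sum e(a)$ by $x_2$, and the deficit becomes zero.
\end{proof}

Let us end with the limits of Theorem \ref{main}. Among the $\asymp x^2$ pairs with $0<3c_2<c_1^2 \le x$ that satisfy Noether's congruence, it leaves $O(x\log^4x)$ undecided. The exponent $4$ comes from using $O(\lambda^2)$ exchangeable terms, each with $e(a)=O(\lambda^2)$. We do not claim that it is optimal, and we do not know whether $C(\log c_1^2)^4$ can be replaced by a constant. We also make no claim about $H^1(X,\mathcal{O}_X)$, nor about the range $c_1^2<c_2$. For unirational surfaces on the Noether line, at the far end of that range, see Liedtke and Sch\"utt \cite{ls}.

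\end{document}
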